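# A short proof of the rigidity of Carathéodory isometries between bounded symmetric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemmens and Walsh proved that a map preserving the Carathéodory distance, from an irreducible bounded symmetric domain into a bounded symmetric domain of the same rank, is holomorphic or antiholomorphic. We give a short proof of this and of their three other main theorems. One elementary lemma on the equality case of the triangle inequality replaces their analysis of the horofunction boundary. The proof is local, so it also applies to maps defined only on a connected open subset.

## 1. Introduction

All domains are finite-dimensional. We realise a bounded symmetric domain $D$ as the open unit ball of a JB\*-triple $V$. We write $d$ for its Carathéodory (equivalently, Kobayashi) distance and $g_a$ for the Möbius automorphism taking $0$ to $a$.

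**Theorem.** *Let $D\subset V$ and $D'\subset V'$ be bounded symmetric domains of ranks $r,r'$ and genera $p,p'$. Let $\phi\colon D\to D'$ be any map that preserves the Carathéodory distance.*

**(a)** *We have $r\le r'$ and $rp-\dim D\le r'p'-\dim D'$.*

*If $r=r'$, then the following also hold.*

**(b)** *$\phi=g_{\phi(0)}\circ T$, where $T\colon V\to V'$ is a real-linear isometry that preserves the triple product. In particular, if $\phi$ is holomorphic and $\phi(0)=0$, then $\phi$ is the restriction of a complex-linear triple homomorphism.*

**(c)** *$T$ is complex-linear or conjugate-linear on each irreducible factor. In particular, if $D$ is irreducible, then $\phi$ is holomorphic or antiholomorphic.*

**(d)** *Let $D=D_1\times\dots\times D_m$ and $D'=D'_1\times\dots\times D'_n$ be the decompositions into irreducible factors. There are a surjection $J\colon\{1,\dots,m\}\to\{1,\dots,n\}$ and distance-preserving maps $\psi_k\colon\prod_{J(j)=k}D_j\to D'_k$ such that the $k$-th component of $\phi(x)$ is $\psi_k\big((x_j)_{J(j)=k}\big)$.*

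This contains Theorems 1.1, 1.2, 1.3 and 1.5 of Lemmens and Walsh [LW]. Neither smoothness nor surjectivity is assumed.

**Previous work.** In rank one, holomorphicity or antiholomorphicity follows from work of Antonakoudis [A]. Kim and Seo [KS] proved it in every rank for $C^1$ maps.

The only proof of the general case that I know is that of [LW]. It starts from the classification of horofunctions in [CCL], extends $\phi$ to Busemann points, and computes detour costs and Gromov products on the boundary. It then uses the smoothness of Riemannian isometries, the connectedness of the set of minimal tripotents, and a theorem of Chu and Mackey.

More recently, Hatori [H] classified *bijective* isometries, in arbitrary dimension and even between connected open subsets. His Mazur–Ulam argument uses the inverse map, so it does not cover the embeddings considered here.

**What is new.** The main contribution is the proof, which uses none of the results just listed. Its inputs are the textbook facts in Section 2, the Hahn–Banach theorem, and Rademacher's theorem that a locally Lipschitz map between Euclidean domains is differentiable almost everywhere. The key is Lemma 2, which gives the rank inequality and the preservation of flats in a few lines. Section 5 adds a local version of the Theorem which, for non-surjective maps, appears to be new.

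**Borrowed ideas.** Lemma 1 is due to Friedman and Russo [FR, Lemma 1.6]; we include a proof. Lemma 2 is a metric relative of the splitting of $C^1$ geodesics in [KS, Lemma 3.1]. As in [LW], linearity is deduced from the behaviour on flats together with differentiability. The triple product is recovered by differentiating Möbius maps, as it is in [H]. The splitting of a real triple homomorphism into linear and conjugate-linear parts goes back to Dang [D].

## 2. Standard facts

The following facts about a single triple $V$ can be found in [L] and [C]. The triple product $\{x,y,z\}$ is symmetric and complex-bilinear in $x,z$, and conjugate-linear in $y$. It satisfies $\|\{x,x,x\}\|=\|x\|^3$. Put $x\square y=\{x,y,\cdot\}$.

**(F1) Orthogonality.** The form $\langle x,y\rangle=\operatorname{tr}(x\square y)$ is an inner product, for which every $x\square x$ is self-adjoint and positive semidefinite. Write $x\perp y$ if $x\square y=0$. This relation is symmetric and is equivalent to $\{x,x,y\}=0$. The word "orthogonal" and the notation $x^\perp$ always refer to this relation.

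**(F2) Peirce decomposition.** Let $c$ be a tripotent, that is, $\{c,c,c\}=c$. Then $V=V_2(c)\oplus V_1(c)\oplus V_0(c)$, where $V_k(c)$ is the $k/2$-eigenspace of $c\square c$. In particular $V_0(c)=c^\perp$. The three projections are contractive, and $\{V_j,V_k,V_l\}\subset V_{j-k+l}$, where $V_k=0$ for $k\notin\{0,1,2\}$.

A nonzero tripotent is *minimal* if $V_2(c)=\mathbb Cc$. The projection onto $V_2(c)$ is then $x\mapsto\ell_c(x)c$, where
$$\ell_c(x)=\langle x,c\rangle/\langle c,c\rangle,\qquad \|\ell_c\|=1 .$$

**(F3) Spectral theorem.** Every orthogonal family of minimal tripotents extends to a maximal one, called a *frame*. Every frame $e_1,\dots,e_r$ has exactly $r$ members, only $0$ is orthogonal to all of them, and $\|\sum\lambda_je_j\|=\max|\lambda_j|$. Every $x\in V$ equals $\sum\lambda_je_j$ for some frame and some $\lambda_1\ge\dots\ge\lambda_r\ge0$.

**(F4) Möbius maps.** For $a\in D$, the operator $B_ax=x-2\{a,a,x\}+\{a,\{a,x,a\},a\}$ is positive definite, and
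$$g_a(x)=a+B_a^{1/2}(I+x\square a)^{-1}x$$
is a biholomorphic automorphism of $D$ with inverse $g_{-a}$. We have $d(x,y)=\tanh^{-1}\|g_{-x}(y)\|$. Holomorphic maps do not increase Carathéodory distances. On the unit disc, $d$ is the Poincaré distance, which we denote by $\omega$.

**(F5) Factors.** An *ideal* is a complex subspace $W$ with $\{W,V,V\}+\{V,W,V\}\subset W$. The triple $V$ is the direct sum of mutually orthogonal simple ideals $W_1,\dots,W_m$, whose unit balls are the irreducible factors of $D$. The minimal tripotents of $V$ are those of the $W_j$. Möbius maps act factor by factor, and $d$ is the maximum of the distances in the factors.

The last fact is needed only for the second inequality in (a).

**(F6) Genus.** Let $u$ be the sum of any frame. The genus is $p=\frac2r\operatorname{tr}(u\square u)$, so $\dim_{\mathbb C}V_2(u)=rp-\dim D$. The space $A(u)=\{x:\{u,x,u\}=x\}$ is a real form of $V_2(u)$ and a Euclidean Jordan algebra with unit $u$. It is spanned over $\mathbb R$ by its primitive idempotents, which are the minimal tripotents $c$ with $u\in c+c^\perp$.

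## 3. Metric intervals and flats

For a minimal tripotent $c$ and $t\in\mathbb R$, define the slice
$$H_c(t)=D\cap\big(\tanh(t)\,c+c^\perp\big).$$
On $\mathbb Cc\oplus c^\perp$ the triple product is computed separately in the two summands. Hence so is the expression for $g_a(x)$ in (F4). On $\mathbb Rc$ this expression is $g_{\alpha c}(\xi c)=\frac{\alpha+\xi}{1+\alpha\xi}\,c$. By the addition formula for $\tanh$,
$$a\in H_c(s),\quad x\in H_c(t)\quad\Longrightarrow\quad g_a(x)\in H_c(s+t).\tag{1}$$

For a frame $e_1,\dots,e_r$ and $t\in\mathbb R^r$, put $E(t)=\sum\tanh(t_j)e_j$. Since only $0$ is orthogonal to the whole frame,
$$H_{e_1}(t_1)\cap\dots\cap H_{e_r}(t_r)=\{E(t)\}.\tag{2}$$
By (1) and (2), $g_{-E(s)}(E(t))=E(t-s)$. Therefore
$$d(E(s),E(t))=\|s-t\|_\infty.\tag{3}$$

**Lemma 1.** *If $c$ is a minimal tripotent and $\ell_c(z)=\|z\|$, then $z\in\|z\|c+c^\perp$.*

*Proof.* We may assume $\|z\|=1$. Then $w=z-c$ lies in $V_1(c)\oplus V_0(c)$. For $0\le\varepsilon\le1$, the point $y=c+\varepsilon w$ has norm at most $1$ by convexity, so $\{y,y,y\}$ does too. By the Peirce rules, $\ell_c$ vanishes on $\{c,c,w\}$, $\{c,w,c\}$ and $\{w,c,w\}$. Thus
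$$1\ge\operatorname{Re}\ell_c\{y,y,y\}=1+2\varepsilon^2\,\frac{\langle(w\square w)c,c\rangle}{\langle c,c\rangle}+O(\varepsilon^3).$$
Since $w\square w$ is positive semidefinite, this forces $(w\square w)c=0$, that is, $w\perp c$. ∎

For $a,b\in D$, define the metric interval
$$I(a,b)=\{z\in D: d(a,z)+d(z,b)=d(a,b)\}.$$

**Lemma 2.** *If $0\in I(a,b)$, there is a minimal tripotent $c$ such that*
$$z\in H_c\big(d(a,z)-d(a,0)\big)\qquad\text{for all }z\in I(a,b).$$

*Proof.* Suppose first that $a=0$. By (F3) there is a minimal tripotent $c$ with $\ell_c(b)=\|b\|$. The functional $\ell_c$ maps $D$ holomorphically into the unit disc. So for $z\in I(0,b)$,
$$d(0,b)=\omega(0,\ell_cb)\le\omega(0,\ell_cz)+\omega(\ell_cz,\ell_cb)\le d(0,z)+d(z,b)=d(0,b).$$
Equality holds throughout. Hence $\ell_c(z)$ lies on the Poincaré geodesic segment $[0,\|b\|]$, and $\omega(0,\ell_cz)=d(0,z)$. This says that $\ell_c(z)=\|z\|$, and Lemma 1 gives $z\in H_c(d(0,z))$.

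In general, apply this case to $g_{-a}(I(a,b))=I(0,g_{-a}(b))$. We obtain $c$ such that
$$g_{-a}(z)\in H_c(d(a,z))\qquad\text{for all }z\in I(a,b).$$
Taking $z=0$ and using $g_{-a}(0)=-a$, we get $a\in H_c(-d(a,0))$. Now apply (1) to $z=g_a(g_{-a}(z))$. ∎

**Proposition 3.** *Let $\phi\colon D\to D'$ preserve distances, with $\phi(0)=0$. Then $r\le r'$. If $r=r'$, then for every frame $e_1,\dots,e_r$ of $V$ there is a frame $c_1,\dots,c_r$ of $V'$ such that*
$$\phi\Big(\sum\lambda_je_j\Big)=\sum\lambda_jc_j\qquad\text{for all }\lambda\in(-1,1)^r.\tag{4}$$

*Proof.* Fix a frame $e_1,\dots,e_r$ and $R>0$. By (3), $f=\phi\circ E$ embeds $(\mathbb R^r,\|\cdot\|_\infty)$ isometrically in $D'$. Let $\delta_1,\dots,\delta_r$ be the standard basis of $\mathbb R^r$.

Fix $j$, and put $a=f(-2R\delta_j)$ and $b=f(2R\delta_j)$. For $\|t\|_\infty\le R$ we have
$$d(a,f(t))=2R+t_j,\qquad d(f(t),b)=2R-t_j,\qquad d(a,b)=4R.$$
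So all these points $f(t)$, including $f(0)=0$, lie in $I(a,b)$. Lemma 2 gives a minimal tripotent $c_j\in V'$ with
$$f(t)\in H_{c_j}(t_j)\qquad\text{whenever }\|t\|_\infty\le R.\tag{5}$$

Let $k\ne j$ and $z=f(R\delta_j)$. By (5), $z\perp c_k$ and $z\in\tanh(R)c_j+c_j^\perp$. Hence
$$0=\{c_k,z,c_j\}=\{c_j,z,c_k\}=\tanh(R)\{c_j,c_j,c_k\}.$$
Thus $c_1,\dots,c_r$ are mutually orthogonal, and $r\le r'$.

If $r=r'$, they form a frame, and (5) and (2) give (4) for $\max|\lambda_j|\le\tanh R$. In particular $c_j=\phi(se_j)/s$ for all small $s>0$, so $c_j$ does not depend on $R$. Since $R$ is arbitrary, (4) follows. ∎

## 4. Proof of the Theorem

For $a\in D$, put
$$\phi_a=g_{-\phi(a)}\circ\phi\circ g_a .$$
This map preserves distances and fixes $0$, so $\|\phi_a(x)\|=\|x\|$. Proposition 3, applied to $\phi_0$, gives $r\le r'$.

In both domains we have
$$\|x-y\|\le d(x,y),\qquad\text{and}\qquad d(x,y)\le\tanh^{-1}\frac{\|x-y\|}{1-\|x\|}\ \text{ if }\|x-y\|<1-\|x\|.$$
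The first inequality follows by applying linear functionals of norm one, since $|\zeta-\eta|\le\omega(\zeta,\eta)$. The second holds because the domain contains the norm ball of radius $1-\|x\|$ about $x$. So $\phi$ is locally Lipschitz for the norms. By Rademacher's theorem it is real-differentiable at some point $q\in D$. Then $\phi_q$ is differentiable at $0$.

In Steps 1–3 we assume $r=r'$.

**Step 1: linearity.** By (4) and the spectral theorem,
$$\phi_a(sx)=s\,\phi_a(x)\qquad(a,x\in D,\ -1\le s\le1).\tag{6}$$
If $\phi_a$ is differentiable at $0$, then dividing by $s$ and letting $s\to0$ shows that $\phi_a$ equals its derivative at $0$. Thus $\phi_q$ is real-linear, and so $\phi=g_{\phi(q)}\circ\phi_q\circ g_{-q}$ is real-analytic. Therefore $\phi_0$ is also differentiable at $0$, and is the restriction of a real-linear isometry $T\colon V\to V'$.

We have $\phi=g_{\phi(0)}\circ T$. Since $g_{\phi(0)}$ is biholomorphic and acts factor by factor, we may assume in Steps 2 and 3 that $\phi=T|_D$.

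**Step 2: the triple product.** Let $y\in V$ and let $\varepsilon$ be small and real. By (F4),
$$g_{\varepsilon y}(x)=x+\varepsilon\big(y-\{x,y,x\}\big)+O(\varepsilon^2)$$
uniformly for $x\in D$, and likewise in $D'$. Consequently
$$\phi_{\varepsilon y}(x)=g_{-\varepsilon Ty}\big(Tg_{\varepsilon y}(x)\big)=Tx+\varepsilon\big(\{Tx,Ty,Tx\}-T\{x,y,x\}\big)+O(\varepsilon^2).$$
The left side is odd in $x$ by (6), whereas the coefficient of $\varepsilon$ is even in $x$. So this coefficient vanishes. Scaling and polarising in $x$ gives
$$T\{x,y,z\}=\{Tx,Ty,Tz\}\qquad(x,y,z\in V).$$
A holomorphic real-linear map is complex-linear, so (b) is proved.

**Step 3: the complex structure and the factors.** By (4), $T$ takes frames to frames, and hence minimal tripotents to minimal tripotents. Let $e$ be a minimal tripotent in the simple summand $W_j$ of $V$.

Applying $T$ to $\{e,e,ie\}=ie$ shows that $T(ie)\in V_2'(Te)=\mathbb C\,Te$. So $T(ie)=\mu Te$ with $|\mu|=1$. Applying $T$ to $\{e,ie,e\}=-ie$ gives $\bar\mu=-\mu$, so $\mu=\pm i$. Thus $e$ lies in one of the two complex subspaces
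$$V^\pm=\{x\in V:T(ix)=\pm iTx\}.$$
Both are ideals, as one sees by applying $T$ to the identities
$$i\{x,y,z\}=\{ix,y,z\},\qquad i\{y,x,z\}=-\{y,ix,z\}.$$
Since $W_j$ is simple and contains $e$, it lies in $V^+$ or in $V^-$. This proves (c).

The minimal tripotent $Te$ lies in a simple summand $W'_{J(j)}$ of $V'$. By (b) and (c), $W_j\cap T^{-1}(W'_{J(j)})$ is an ideal of $W_j$. It contains $e$, so $T(W_j)\subset W'_{J(j)}$. A summand of $V'$ missed by $J$ would be orthogonal to $T(V)$, which contains a frame. Hence $J$ is surjective.

Let $\psi_k$ be the restriction of $T$ to $\prod_{J(j)=k}D_j$. It maps into $D'_k$ and preserves distances, by (F5). This proves (d).

**Step 4: the second inequality in (a).** The ranks are now arbitrary. The derivative $L$ of $\phi_q$ at $0$ is a real-linear isometry, because $\|\phi_q(x)\|=\|x\|$.

For a unit vector $x$, let $N(x)$ be the real span of the real-linear functionals $h\colon V\to\mathbb R$ with $h(x)=\|h\|=1$. Use the same notation in $V'$. By the Hahn–Banach theorem, composition with $L$ maps $N(Lx)$ onto $N(x)$. So it suffices to prove, for every triple, that
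$$\max_{\|x\|=1}\dim N(x)=rp-\dim D.\tag{7}$$

Write a unit vector as $x=\sum\lambda_je_j$ with $0\le\lambda_j\le1$, and let $u=\sum e_j$ be the sum of the frame. Then $x$ is the midpoint of $u$ and $2x-u$, which both have norm at most $1$. Hence $N(x)\subset N(u)$.

It remains to compute $N(u)$. Suppose that $h(u)=\|h\|=1$, and write $h=\operatorname{Re}\langle\cdot,v\rangle$. The spectral decomposition of $v$ gives $h=\sum\alpha_j\operatorname{Re}\ell_{c_j}$, where $\alpha_j>0$ and the $c_j$ are orthogonal minimal tripotents. Then
$$\sum\alpha_j=h\Big(\sum c_j\Big)\le1=h(u)=\sum\alpha_j\operatorname{Re}\ell_{c_j}(u).$$
Since $|\ell_{c_j}(u)|\le1$, every $\ell_{c_j}(u)$ equals $1$. So $u\in c_j+c_j^\perp$ by Lemma 1. Conversely, if $c$ is minimal and $u\in c+c^\perp$, then $\operatorname{Re}\ell_c\in N(u)$.

By (F6), the injective map $v\mapsto\operatorname{Re}\langle\cdot,v\rangle$ therefore takes $A(u)$ onto $N(u)$, and $\dim N(u)=rp-\dim D$. This proves (7) and completes the proof of the Theorem. ∎

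## 5. A local version

This section is not needed for the Theorem. For bijections between open sets, the extension statement below is due to Hatori [H, Theorem B].

**Corollary.** *Let $U\subset D$ be nonempty, connected and open. Let $\phi\colon U\to D'$ satisfy $d_{D'}(\phi(x),\phi(y))=d_D(x,y)$ for all $x,y\in U$. Then the inequalities in (a) hold. If $r=r'$, then $\phi$ extends uniquely to a distance-preserving map $D\to D'$, to which (b)–(d) apply.*

*Proof.* Let $x_0\in U$, and choose $R>0$ so that $U$ contains the closed $d$-ball of radius $3R$ about $x_0$. If $d(a,x_0)<R$, then $\phi_a$ is defined on the closed $d$-ball of radius $2R$ about $0$. The proof of Proposition 3, for this $R$, uses no other points. So $r\le r'$. Step 4 uses only a derivative at one point, so it gives the other inequality.

Suppose that $r=r'$. The same proof gives (6) whenever $d(a,x_0)<R$ and $d(0,x)\le R$. Choose a point of differentiability $q$ with $d(q,x_0)<R$. As in Step 1, $\phi$ is real-analytic on the open ball of radius $R$ about $q$, which contains $x_0$. Since $x_0$ was arbitrary, $\phi$ is real-analytic on $U$.

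After composing with Möbius maps, we may assume $x_0=0$ and $\phi(0)=0$. By (6), $\phi$ agrees near $0$ with a real-linear isometry $T$. Hence $\phi=T$ on the connected set $U$. Step 2, with $x$ small, shows that $T$ preserves the triple product.

It follows that $TB_a=B_{Ta}T$. Decomposing into eigenspaces gives $TB_a^{1/2}=B_{Ta}^{1/2}T$. By (F4), $T\circ g_a=g_{Ta}\circ T$ for all $a\in D$, and so $T$ preserves $d$ on all of $D$. The extension is unique because, by (b), every distance-preserving extension is real-analytic. ∎
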